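\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\IH}{I\!H}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\bint}{|\beta|^{\mathrm{int}}}
\newcommand{\bred}{|\beta|^{\mathrm{red}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
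\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The stable range for intersection cohomology]{The stable range for intersection cohomology of moduli spaces of one-dimensional sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Si and Zhang showed that an irreducible moduli space of one-dimensional sheaves on a surface has the stable Betti numbers of the Hilbert schemes of points as its intersection Betti numbers in degrees up to $\min\{p/2+1,c-1\}$, provided that the linear system is large enough. Here the determinant is $p$-very ample, and $c$ is the codimension of the locus of sheaves with non-integral support. We extend this range to $\min\{2p+1,2c-1\}$, subject to a condition on non-reduced supports which is automatic in their range. The result holds for the principal component with no irreducibility assumption, and it determines the Hodge structure and the perverse Hodge numbers. The bound $2c-1$ is optimal. The main step is to show that, over reduced curves, the singular locus of the moduli space of stable sheaves has codimension at least $2p+2$.
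\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Moduli spaces of one-dimensional sheaves on a surface compactify the families of Jacobians of curves in linear systems. Their cohomology enters the definition of Gopakumar--Vafa invariants \cite{MT18}, and in low degrees it is known to resemble the cohomology of Hilbert schemes of points \cite{MM24,PSSZ24,SZ,Yua23}. This paper is concerned with how far the resemblance goes on an arbitrary surface.

Let $S$ be a connected smooth complex projective surface with a polarization $H$. Let $\beta$ be a very ample divisor and $\chi$ an integer. We write $M_{\beta,\chi}$ for the coarse moduli space of $H$-semistable one-dimensional sheaves with determinant $\cO_S(\beta)$ and Euler characteristic $\chi$, and
\[h:M_{\beta,\chi}\to|\beta|\]
for the Fitting support morphism. Let $\bint\subset\bred\subset|\beta|$ be the loci of integral and of reduced curves. The \emph{principal component} $M^\circ_{\beta,\chi}$ is the closure of $h^{-1}(\bint)$ with its reduced structure. It is an irreducible component of $M_{\beta,\chi}$. Put
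\begin{align*}
c&=\codim(M^\circ_{\beta,\chi}\setminus h^{-1}(\bint),M^\circ_{\beta,\chi}),& c_0&=\codim(|\beta|\setminus\bint,|\beta|),\\
c'&=\codim(M^\circ_{\beta,\chi}\setminus h^{-1}(\bred),M^\circ_{\beta,\chi}),& c_0'&=\codim(|\beta|\setminus\bred,|\beta|).
\end{align*}

By \cite{Got90,GS93}, the Hodge structure $H^k(S^{[n]})$ of the Hilbert scheme of $n$ points is independent of $n\ge k$. Denote its dimension by $b_k^\infty$. Following \cite{SZ}, we refine these numbers by
\begin{equation}
\label{eq:nij}
\sum_{i,j\ge0}n_\infty^{i,j}q^it^j=(1-qt)\prod_{m\ge1}\frac{(1+q^mt^{m-1})^{b_1(S)}(1+q^mt^{m+1})^{b_1(S)}}{(1-q^{m+1}t^{m-1})(1-q^mt^m)^{b_2(S)}(1-q^{m-1}t^{m+1})}.
\end{equation}
The main theorem of Si and Zhang \cite[Theorem~1.1]{SZ} states that $\dim\IH^k(M_{\beta,\chi})=b_k^\infty$ if $M_{\beta,\chi}$ is irreducible, $\beta$ is $p$-very ample with $p\ge1$, and
\[k\le\min\left\{\tfrac p2+1,\ c-1,\ \tfrac23\dim|\beta|\right\}.\]
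Our first result gains a factor of four in $p$ and a factor of two in $c$.

\begin{thm}
\label{thm:main}
Let $\beta$ be $p$-very ample with $p\ge1$. Suppose that
\begin{enumerate}
\item $k\le\min\{2p+1,\,2c-1\}$;
\item $k\le\frac23\dim|\beta|$;
\item $k\le c'$ and $k\le\max\{p+1,\,c_0'-2\}$.
\end{enumerate}
Then there is an isomorphism of rational Hodge structures
\[\IH^k(M^\circ_{\beta,\chi})\cong H^k(S^{[n]})\qquad(n\ge k).\]
In particular, $\dim\IH^k(M^\circ_{\beta,\chi})=b_k^\infty$. Moreover, the perverse filtration of $h$ satisfies
\[\dim\Gr^P_i\IH^{k}(M^\circ_{\beta,\chi})=n_\infty^{i,k-i}\qquad(0\le i\le k).\]
\end{thm}

Condition (3) involves only non-reduced supports, and it holds whenever $k\le c'-2$. It also follows from the hypotheses of \cite[Theorem~1.1]{SZ}, which give $k\le p+1$ and $k<c\le c'$. Hence Theorem~\ref{thm:main} contains that theorem. For plane curves of degree $d\ge2$, conditions (1)--(3) reduce to $k\le 2d-3$. This is the exact stable range found by Yuan \cite{Yua22,Yua23} (see Example~\ref{ex:plane}), whereas \cite[Theorem~1.1]{SZ} stops at $d/2+1$.

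More is known on some particular surfaces. Del Pezzo surfaces were treated by Pi, Shen, Si and Zhang \cite{PSSZ24}, and Zhao \cite{Zha26} proved a formula in all degrees relating these moduli spaces to stable pairs for the plane and the quadric. For K3 surfaces, stabilization is due to Mauri and Migliorini \cite{MM24}. Davison, Hennecart, Kinjo, Schiffmann and Vasserot \cite{DHKSV26} have since computed intersection Hodge polynomials in the symplectic case. In Theorem~\ref{thm:main} there is no condition on $K_S$, so even stable sheaves may be singular points of the moduli space.

As in \cite{PSSZ24,SZ}, we pass from sheaves to relative Hilbert schemes of $n\le k$ points by the Macdonald formula of \cite{MY14,MS13}. Two new arguments are needed. First, the relative Hilbert schemes may be singular once $n>p+1$. We deal with this by removing an ample curve from $S$ and applying Artin's vanishing theorem (Proposition~\ref{prop:hilb}). Second, we need a much better estimate for the singularities of the moduli space.

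\begin{thm}
\label{thm:sing}
Let $\beta$ be $p$-very ample with $p\ge1$. The stable sheaves with reduced support at which $M_{\beta,\chi}$ is singular form a set of dimension at most $\dim M^\circ_{\beta,\chi}-(2p+2)$.
\end{thm}

For comparison, \cite[Theorem~1.2]{SZ} gives codimension $\lfloor p/2\rfloor+2$ over integral curves. Theorem~\ref{thm:sing} rests on a count of the complete intersection subschemes of the conductor of a plane curve singularity (Proposition~\ref{prop:rank}).

For multiples of an ample divisor we obtain the following.

\begin{thm}
\label{thm:stab}
Let $\beta_0$ be ample, and let $e$ be the minimum of $\beta_0\cdot B$ over all curves $B\subset S$. There is a constant $A=A(S,\beta_0)$ such that the following hold for $\beta=d\beta_0$, for all $H$ and $\chi$, and for $0\le k\le 2ed-A$.
\begin{enumerate}[(i)]
\item We have $\dim\IH^k(M^\circ_{\beta,\chi})\ge b_k^\infty$, and the inequality is strict if $k=2c$.
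\item If $k\le\min\{2c-1,c'\}$, then the conclusions of Theorem~\ref{thm:main} hold.
\item If $-K_S$ is nef, then $M_{\beta,\chi}$ is irreducible and these conclusions hold with no further condition on $k$.
\end{enumerate}
\end{thm}

Thus, on any surface, the intersection Betti numbers of $M^\circ_{d\beta_0,\chi}$ all converge to $b_k^\infty$ if and only if $c\to\infty$. When they do, the intersection Hodge numbers and the perverse Hodge numbers stabilize as well. For $-K_S$ nef and multiples of an ample divisor, (iii) proves the conjecture on perverse Hodge numbers and answers the question on intersection Hodge numbers in \cite[\S5.2]{SZ}. In particular, it removes the smoothness assumption from \cite[Theorem~1.5]{SZ}.

\begin{rmk}
The bound $2c-1$ cannot be raised, by Example~\ref{ex:plane}. We do not claim that conditions (2) and (3) are optimal, nor that the bound $2p+1$ is optimal in the presence of (2). These points are discussed in \S\ref{sec:ques}.
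\end{rmk}

Section~\ref{sec:pre} contains preliminary material. Theorem~\ref{thm:sing} is proved in Section~\ref{sec:sing} and Theorem~\ref{thm:main} in Section~\ref{sec:IH}. Section~\ref{sec:stab} gives the proof of Theorem~\ref{thm:stab}, followed by examples and questions.

\subsection*{Conventions}
We work over $\bC$, and cohomology has rational coefficients. The empty set has infinite codimension. We write $V=H^0(S,\cO_S(\beta))$, $N=\dim|\beta|$ and $g=p_a(\beta)$, and we abbreviate $M_{\beta,\chi}$ and $M^\circ_{\beta,\chi}$ to $M$ and $M^\circ$. We use perverse sheaves \cite{BBD82} and mixed Hodge modules \cite{Sai90}, with weight filtration $W_\bullet$.

\section{Preliminaries}
\label{sec:pre}

\subsection{Moduli spaces of one-dimensional sheaves}
The scheme $h^{-1}(\bint)$ is a relative compactified Jacobian. It is irreducible and its fibers have dimension $g$ (see \cite[\S2.1]{SZ}). Hence $\dim M^\circ=N+g$. Every fiber of $M^\circ\to|\beta|$ has dimension at least $g$, so
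\begin{equation}
\label{eq:cc}
c\le c_0,\qquad c'\le c_0'.
\end{equation}
A pure sheaf with reduced Fitting support $C$ is a torsion-free sheaf of rank one on $C$. On a connected reduced curve $C\subset S$, the simple sheaves of this kind have $p_a(C)$ moduli \cite[\S2]{MRV17}.

\begin{lem}
\label{lem:ss}
The strictly semistable points of $h^{-1}(\bred)$ form a set of dimension at most $N+g-(2c_0-1)$.
\end{lem}
\begin{proof}
We first show that $C_1\cdot C_2\ge c_0$ whenever $C=C_1+C_2\in\bred$ with $C_1,C_2$ nonzero and effective. Let $f_1,f_2$ be local equations at $x\in C_1\cap C_2$. The family
\[(f_1+u_1)(f_2+u_2)+v=0\]
is a versal deformation of $(C,x)$ if $u_1,u_2$ range over a large enough space of polynomials and $v$ ranges over a linear complement of the ideal $(f_1,f_2)$. The universal curve is locally induced from these families. Setting $v=0$ at every $x$ imposes $C_1\cdot C_2$ equations on an analytic neighborhood of $C$ in $|\beta|$. Over their zero locus we may separate the two factors near each $x$. This gives a proper flat deformation of $C_1\sqcup C_2$, whose fibers are disconnected. So the zero locus consists of reducible curves, and the claim follows.

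Now consider a polystable sheaf on $C$ whose stable summands have supports $C_1,\dots,C_r$, with $r\ge2$. Since $C$ is connected, we can number these so that $C-C_1$ is connected. Then
\[g-\sum_ip_a(C_i)=\sum_{i<j}C_i\cdot C_j-(r-1)\ge C_1\cdot(C-C_1)-1\ge c_0-1.\]
As $C$ moves in a family of dimension at most $N-c_0$, the lemma follows.
\end{proof}

\subsection{Intersection cohomology and perverse filtrations}
The perverse filtration is normalized as in \cite{SZ}: the subspace $P_i\IH^k(M^\circ)$ is the image of
\[\bH^{k-N}\bigl(|\beta|,{}^{\mathbf p}\tau_{\le i}(Rh_*\IC_{M^\circ}[-g])\bigr).\]
This does not require $h$ to be equidimensional. We shall use three standard facts from \cite[\S\S2.2, 4.1]{BBD82}.
\begin{enumerate}[(a)]
\item If $\iota:Y\hookrightarrow X$ is closed and $\cK\in{}^{\mathbf p}D^{\ge m}(X)$, then $\iota^!\cK$ has cohomology sheaves only in degrees $\ge m-\dim Y$.
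\item Restriction to a subscheme locally defined by $r$ equations maps ${}^{\mathbf p}D^{\ge m}$ to ${}^{\mathbf p}D^{\ge m-r}$.
\item If $f$ is affine, then $Rf_!$ preserves ${}^{\mathbf p}D^{\ge m}$ (Artin vanishing).
\end{enumerate}

\begin{lem}
\label{lem:weight}
Let $X$ be a projective variety and $X'\subset X$ a smooth dense open subset.
\begin{enumerate}[(i)]
\item The restriction map $\IH^k(X)\to H^k(X')$ has image $W_kH^k(X')$.
\item It is injective if $k\le\codim(X_{\mathrm{sing}},X)$ and $k\le2\codim(X\setminus X',X)-1$.
\item It is not injective if $k=2\codim(Z,X)$ for some closed subvariety $Z\subset X\setminus X'$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\cK=\IC_X[-\dim X]$. The group $\IH^k(X)$ is pure of weight $k$, and $\bH^{k+1}_{X\setminus X'}(X,\cK)$ has weights $\ge k+1$. This gives (i).

The cosupport condition for $\IC_X$ gives $\bH^k_{X_{\mathrm{sing}}}(X,\cK)=0$ for $k\le\codim(X_{\mathrm{sing}},X)$. So $\IH^k(X)$ injects into $H^k(X\setminus X_{\mathrm{sing}})$. The latter injects into $H^k(X')$ by the second inequality in (ii).

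For (iii), let $m=\dim Z$ and let $\eta$ be an ample class. If the map were injective, its Poincar\'e dual $H^{2m}_c(X')\to\IH^{2m}(X)$ would be surjective. Then $\eta^m-\alpha\in H^{2m}(X)$ would vanish in $\IH^{2m}(X)$ for some $\alpha$ with compact support in $X'$. By the decomposition theorem it would vanish on a resolution of $X$, and so it would have degree zero on $Z$. This is impossible, because $\alpha|_Z=0$ and $\eta^m\cdot Z>0$.
\end{proof}

\subsection{Positivity conditions for divisors}
The divisor $\beta$ is \emph{$p$-very ample} if $V\to H^0(Z,\cO_Z(\beta))$ is onto for every finite subscheme $Z\subset S$ of length at most $p+1$. In Sections~\ref{sec:sing} and \ref{sec:IH} we assume that this holds for a fixed $p\ge1$. In Section~\ref{sec:stab} we will use the following criterion of Beltrametti and Sommese.

\begin{thm}[\cite{BS91}]
\label{thm:BS}
Let $L$ be a nef divisor with $L^2\ge4p+5$. If $K_S+L$ is not $p$-very ample, then there is an effective divisor $B$ with
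\[L\cdot B-p-1\le B^2<\tfrac12L\cdot B<p+1.\]
\end{thm}

\section{Singular loci over reduced curves}
\label{sec:sing}

In this section we prove Theorem~\ref{thm:sing}. A component of the singular locus has some codimension in the base $|\beta|$ and some codimension in the fibers of $h$. We show that if the second is small, then the first is large.

\subsection{The conductor and its dual}
Fix $C\in\bred$. Let $\overline\cO_C$ be the normalization of $\cO_C$, and write $(-)^\vee=\mathcal Hom(-,\cO_C)$. The conductor is $\fc=\overline\cO_C^\vee$. Set
\[D=H^0(C,\overline\cO_C/\cO_C),\qquad\delta(C)=\dim D.\]
Trivialize $\omega_C$ and $\cO_S(\beta)$ near $C_{\mathrm{sing}}$. Since $C$ is Gorenstein, the residue pairing identifies $D$ with the dual of $H^0(\cO_C/\fc)$. For an ideal $I\supset\fc$, it identifies $I^\vee/\cO_C\subset D$ with the dual of $H^0(\cO_C/I)$.

For $\lambda\in D$, let $I_\lambda\subset\cO_S$ be its annihilator. We call
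\[r(\lambda)=\length(\cO_S/I_\lambda)=\dim\cO_S\lambda\]
the \emph{rank} of $\lambda$. The dual of $\cO_S/I_\lambda$ is generated by $\lambda$. Hence $I_\lambda$ is Gorenstein of codimension two, so it is locally generated by two elements (Serre). Let $D_r$ and $D_{\le r}$ be the sets of elements of rank $r$ and of rank at most $r$. The latter is a closed cone.

Let $V^\perp\subset D$ be the annihilator of the image of $V$ in $H^0(\cO_C/\fc)$, and let $\rho(C)$ be its codimension. The $p$-very ampleness of $\beta$ gives
\begin{equation}
\label{eq:miss}
V^\perp\cap D_{\le p+1}=\{0\},\qquad\text{and hence}\qquad\rho(C)\ge\dim D_{\le p+1}.
\end{equation}

The next two lemmas restate results of Fantechi--G\"ottsche--van Straten \cite{FGvS99} and Diaz--Harris \cite{DH88}, respectively.

\begin{lem}
\label{lem:smooth}
Let $\cF$ be a stable sheaf with Fitting support $C$. If $M$ is singular at $\cF$, then $\cEnd(\cF)/\cO_C\subset D$ contains a nonzero element of $V^\perp$.
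\end{lem}
\begin{proof}
We recall the deformation theory of \cite[\S\S A, C]{FGvS99}. Near $x\in C_{\mathrm{sing}}$, the sheaf $\cF$ is the cokernel of a square matrix whose determinant defines $C$. Deformations of the germ of $(C,\cF)$ come from deformations of this matrix, so they are unobstructed. The resulting first-order changes of the equation of $C$ form the ideal of submaximal minors, which is the trace ideal $\mathfrak t=\cF\cdot\cF^\vee$. There are no local-to-global obstructions on a curve. Thus the germ of $M$ at $\cF$ is smooth over the fiber product of $|\beta|$ and $\prod_x\operatorname{Def}(\cO_{C,x},\cF_x)$ over $\prod_x\operatorname{Def}(\cO_{C,x})$. By transversality, $M$ is smooth at $\cF$ if $V\to H^0(\cO_C/\mathfrak t)$ is onto. Finally $\mathfrak t^\vee=\cEnd(\cF)$, because $\cF$ is reflexive.
\end{proof}

\begin{lem}
\label{lem:base}
If $Y\subset\bred$ is irreducible and $C\in Y$ is general, then $\codim(Y,|\beta|)\ge\rho(C)$.
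\end{lem}
\begin{proof}
Over a smooth dense open subset of $Y$, the universal curve has a simultaneous normalization. Take an arc in this subset, with equations $s_t$ and local parametrizations $(x_t,y_t)$. Differentiating $s_t(x_t,y_t)=0$ gives $\dot s\in(s_x,s_y)\overline\cO_C\subset\fc$. So $T_CY$ lies in the kernel of $V/\langle s\rangle\to H^0(\cO_C/\fc)$.
\end{proof}

\begin{cor}
\label{cor:U}
Let $U\subset\bint$ be the open set of curves with $\delta\le p+1$. Then $h^{-1}(U)$ is smooth, and $\bint\setminus U$ has codimension at least $p+1$.
\end{cor}
\begin{proof}
If $\delta(C)\le p+1$, then $V^\perp=0$ and Lemma~\ref{lem:smooth} applies. Otherwise $\cO_C/\fc$ has a quotient of length $p+1$, so $\rho(C)\ge p+1$ and Lemma~\ref{lem:base} applies.
\end{proof}

\subsection{Dimensions of the rank loci}
Let $\Xi$ be the set of singular points of $C$, including the infinitely near ones, and let $m_\xi\ge2$ be the multiplicity of the strict transform of $C$ at $\xi\in\Xi$. A tuple of integers $a=(a_\xi)_{\xi\in\Xi}$ is \emph{admissible} if $0\le a_\xi\le m_\xi/2$. Put
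\[|a|=\sum_\xi a_\xi,\qquad\psi(a)=\sum_\xi a_\xi(m_\xi-a_\xi).\]

\begin{prop}
\label{prop:rank}
\begin{enumerate}[(i)]
\item If $D_r\ne\varnothing$, then there is an admissible $a$ with $r\le\psi(a)$ and $\dim D_r\le2r-|a|$.
\item If $a$ is admissible and $0\le j\le\psi(a)$, then $\dim D_{\le j}\ge2j-|a|$.
\end{enumerate}
\end{prop}

The space $D$ is a direct sum over the points of $C_{\mathrm{sing}}$, and the rank is additive. So it suffices to treat a single germ, with ring $R=\cO/(s)$, where $\cO=\bC\{x,y\}$ has maximal ideal $\fm$.

\begin{proof}[Proof of (i)]
We may assume that $r>0$. Let $\Gamma$ be a component of $D_r$ of maximal dimension. By the multiplicity of an ideal at an infinitely near point we mean the order of its weak transform there. Choose a dense open subset $\Gamma'\subset\Gamma$ which meets no other component, and on which the multiplicity $\nu_\xi$ of $I_\lambda$ at each $\xi\in\Xi$ is constant. We will prove that
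\begin{equation}
\label{eq:two}
\dim\Gamma\le2r-\sum_{\xi\in\Xi}\nu_\xi,\qquad r\le\sum_{\xi\in\Xi}\nu_\xi(m_\xi-\nu_\xi).
\end{equation}
Then $a_\xi=\min\{\nu_\xi,\lfloor m_\xi/2\rfloor\}$ has the required properties.

\smallskip
\noindent\emph{The first inequality.} Let $I$ be a two-generated ideal of colength $r$, with multiplicities $\mu_\xi\ge1$ at its base points. These data determine the integral closure $\mathfrak a$ of $I$. The formulas of Noether and Hoskin--Deligne \cite[Ch.~14]{HS06} give
\[r=\sum\mu_\xi^2,\qquad\length(\cO/\mathfrak a)=\tfrac12\sum\mu_\xi(\mu_\xi+1).\]
The scheme of ideals of colength $r$ contained in $\mathfrak a$ has tangent space $\operatorname{Hom}(I,\mathfrak a/I)$ at $I$. This space has dimension at most $2\length(\mathfrak a/I)=r-\sum\mu_\xi$.

There are finitely many combinatorial types of base points for given $r$. A base point outside $\Xi$ moves on the exceptional curve of its predecessor. So it contributes at most one parameter, while it contributes at least $1$ to $\sum\mu_\xi$. Therefore the ideals $I_\lambda$ with $\lambda\in\Gamma'$ form a family of dimension at most $r-\sum_{\xi\in\Xi}\nu_\xi$. Given $I_\lambda$, the element $\lambda$ lies in a vector space of dimension $r$. This proves the first inequality.

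\smallskip
\noindent\emph{The second inequality.} Lift an element of $\Gamma'$ to $\lambda\in\overline R$. The module $R+R\lambda$ has projective dimension one over $\cO$ and rank one over $R$. So the relations between $1$ and $\lambda$ have a basis
\[f_1\lambda=u_1,\quad f_2\lambda=u_2\qquad(f_i,u_i\in\cO),\]
where $f_1u_2-f_2u_1$ generates $(s)$. For all but finitely many $t\in\bC$, the element $1+t\lambda$ is a unit of $\overline R$. Put $\lambda_t=\lambda/(1+t\lambda)$. Then $R+R\lambda_t=(1+t\lambda)^{-1}(R+R\lambda)$ has the same colength in $\overline R$ as $R+R\lambda$. Hence $\lambda_t$ has rank $r$, and it lies in $\Gamma'$ for general $t$. The relations give
\[I_{\lambda_t}=(f_1+tu_1,\ f_2+tu_2).\]

Blow up the set $\Xi'$ consisting of $\Xi$ and the base points of the ideal $(f_1,f_2,u_1,u_2)$. Let $E_\xi$ be the total transforms of the exceptional curves, so that $E_\xi^2=-1$ and distinct $E_\xi$ are orthogonal. Let $\widetilde C$ be the strict transform of $C$. The ideal $(f_1,f_2,u_1,u_2)$ becomes $\cO(-Q)$ for an exceptional divisor $Q$. Regard
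\[\sigma_t=(f_1+tu_1,\ f_2+tu_2)\]
as a section of $\cO(-Q)^{\oplus2}$. At any given point, $\sigma_t$ vanishes for at most one value of $t$. So for general $t$ its zero scheme $Z_t$, which is supported on the exceptional locus, is finite and disjoint from $\widetilde C$. In particular $Q=\sum_{\xi\in\Xi'}\nu_\xi E_\xi$, where the $\nu_\xi\ge0$ are the multiplicities of $I_{\lambda_t}$. For $\xi\in\Xi$ these are the numbers fixed above.

Let $F_1,F_2$ be the zero divisors of two general linear combinations of the entries of $\sigma_t$. They have no exceptional components, and $F_1\cap F_2=Z_t$. The projection formula gives
\[r=(F_1+Q)\cdot F_2=\length Z_t+\sum_{\xi\in\Xi'}\nu_\xi^2.\]
The determinant of $\sigma_t$ and $(u_1,u_2)$ is a section of $\cO(-2Q)$ which vanishes on $Z_t$. Its divisor is $\widetilde C+\Delta$, where $\Delta=\sum_{\xi\in\Xi'}(m_\xi-2\nu_\xi)E_\xi$ and $m_\xi$ still denotes the multiplicity of $C$. Thus $\Delta$ is effective and $Z_t\subset\Delta\cap F_1$ as schemes. It follows that
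\[\length Z_t\le\Delta\cdot F_1=-\Delta\cdot Q=\sum_{\xi\in\Xi'}\nu_\xi(m_\xi-2\nu_\xi).\]
Hence $r\le\sum_{\xi\in\Xi'}\nu_\xi(m_\xi-\nu_\xi)$. A term with $\xi\notin\Xi$ has $m_\xi\le1$ and is not positive. This completes the proof of \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose first that the germ is an ordinary $m$-fold point, so that $\fc=\fm^{m-1}$ and $a$ is a single integer. We may assume that $j\ge1$ and that $a$ is minimal with $j\le a(m-a)$. Then $j>(a-1)(m-a+1)\ge a^2-1$. Since
\[1+3+\dots+(2a-1)=a^2,\qquad(m-1)+(m-3)+\dots+(m-2a+1)=a(m-a),\]
we can write $j=k_0+\dots+k_{a-1}$ with $k_0\le m-1$, $k_{i-1}-k_i\ge2$ and $k_{a-1}\ge1$. Let $T$ be the Hilbert function of $\cO/(x^{k_0},x^{k_1}y,\dots,x^{k_{a-1}}y^{a-1},y^a)$. It rises to $a$, then falls by steps of at most one, and it vanishes from degree $m-1$ on.

By Brian\c con and Iarrobino \cite{Bri77,Iar77}, the ideals with Hilbert function $T$ form an irreducible variety of dimension
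\[j-\sum_{i\ge a}\binom{T_{i-1}-T_i+1}{2}=j-a.\]
Its general member is a complete intersection, because no step exceeds one. All these ideals contain $\fm^{m-1}$. The generators of the duals of the corresponding quotients thus form a subset of $D_j$ of dimension $2j-a$.

For the general case we use the Scott deformation (see \cite[\S1]{dJvS98}). Let $m$ be the multiplicity of the germ, and choose coordinates so that $x=0$ is not tangent to it. Represent the germ as a cover of degree $m$ of a small disc $\Omega$ with coordinate $x$, unramified outside $0$. The strict transform has ring $R'=\cO_\Omega[w]$, where $w=y/x$. For $t\in\Omega$ put
\[R_t=\cO_\Omega[(x-t)w]=\bigoplus_{i=0}^{m-1}\cO_\Omega\,(x-t)^iw^i.\]
The spaces $\overline R/R_t$ form a vector bundle over $\Omega$ with special fiber $D$. The elements of rank at most $j$ form a closed cone in this bundle, so the dimension of its fibers is upper semicontinuous.

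For $t\ne0$, the curve with ring $R_t$ has the singularities of the strict transform over $x=0$ and an ordinary $m$-fold point over $x=t$. Write $j=\sum j_\xi$ with $0\le j_\xi\le a_\xi(m_\xi-a_\xi)$. By the ordinary case and induction on the cardinality of $\Xi$, the fiber of the cone over $t\ne0$ has dimension at least $\sum(2j_\xi-a_\xi)=2j-|a|$. The same therefore holds for $t=0$.
\end{proof}

\subsection{Smoothness in high codimension}
We now pass from families of sheaves on $C$ to the rank loci.

\begin{lem}
\label{lem:fiber}
Let $T\subset h^{-1}(C)$ be an irreducible locally closed set of stable sheaves, of dimension $g-\gamma$. Suppose that $\cEnd(\cF)/\cO_C$ contains an element of rank at least $r_0$ for every $\cF\in T$. Then $D_r\ne\varnothing$ and $\dim D_r\ge2r-\gamma$ for some $r\ge r_0$.
\end{lem}
\begin{proof}
Twist by a fixed line bundle so that every $\cF\in T$ is globally generated with $h^1(\cF)=0$, and write $h^0(\cF)=n+1-g$. A general section identifies $\cF$ with a fractional ideal that contains $\cO_C$ and is contained in $\overline\cO_C$ near $C_{\mathrm{sing}}$. Then $\cF=I_Z^\vee$ for a subscheme $Z\subset C$ of length $n$. Since $\cF$ is simple, $Z$ determines the section up to a scalar. So these subschemes form a family of dimension $(g-\gamma)+(n-g)=n-\gamma$.

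Write $Z=Z_0\sqcup Z_1$, with $Z_0$ supported on $C_{\mathrm{sing}}$ and $Z_1$ in the smooth locus. The subscheme $Z_1$ depends on at most $\length Z_1$ parameters. Hence, for some $n_0$, there is an irreducible family of such subschemes $Z_0$ of length $n_0$ which has dimension at least $n_0-\gamma$. For each of them, $I_{Z_0}^\vee/\cO_C$ is an $n_0$-dimensional subspace of $D$. It contains $\cEnd(\cF)/\cO_C$, because $1\in\cF$.

The pairs $(Z_0,\lambda)$ with $\lambda\in I_{Z_0}^\vee/\cO_C$ thus form an irreducible variety of dimension at least $2n_0-\gamma$. The generic rank $r$ of $\lambda$ on it is at least $r_0$. If $\lambda$ of rank $r$ is fixed, then $Z_0$ is determined by a quotient of $I_\lambda$ of length $n_0-r$ supported on $C_{\mathrm{sing}}$. Now $I_\lambda$ is locally a quotient of $\cO_S^{\oplus2}$. By Ellingsrud and Lehn \cite{EL99}, the quotients of $\cO_S^{\oplus2}$ of length $\ell\ge1$ supported at a given point form a variety of dimension $2\ell-1$. Therefore
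\[\dim D_r\ge(2n_0-\gamma)-2(n_0-r)=2r-\gamma.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $\Sigma$ be an irreducible component of the set in question, and let $C$ be a general point of $h(\Sigma)$. Let $T$ be a component of $\Sigma\cap h^{-1}(C)$, of dimension $g-\gamma$. By Lemma~\ref{lem:base},
\[\dim\Sigma\le N+g-\rho(C)-\gamma.\]
By Lemma~\ref{lem:smooth} and \eqref{eq:miss}, we can apply Lemma~\ref{lem:fiber} with $r_0=p+2$. So $\dim D_r\ge2r-\gamma$ for some $r\ge p+2$. Proposition~\ref{prop:rank}(i) gives an admissible $a$ with $|a|\le\gamma$ and $\psi(a)\ge p+2$. Then \eqref{eq:miss} and Proposition~\ref{prop:rank}(ii) yield
\[\rho(C)\ge\dim D_{\le p+1}\ge2p+2-\gamma.\qedhere\]
\end{proof}

\section{Intersection cohomology in the stable range}
\label{sec:IH}

Let $U$ be as in Corollary~\ref{cor:U}, and set
\[J=h^{-1}(U),\qquad Y=|\beta|\setminus U,\qquad\kappa=\min\{c_0,p+1\}.\]
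Then $J$ is smooth and $Y$ has codimension at least $\kappa$. We first compute the lowest weight part of $H^k(J)$, and then compare it with $\IH^k(M^\circ)$.

\subsection{Relative Hilbert schemes of points}
Let $\pi^{[n]}:\cC^{[n]}\to|\beta|$ be the relative Hilbert scheme of the universal curve $\cC$, and put $\cK_n=R\pi^{[n]}_*\bQ$. A subscript on $\cC^{[n]}$ denotes base change. The scheme $\cC^{[n]}$ is the zero locus of a section of a bundle of rank $n$ on $S^{[n]}\times|\beta|$. All fibers of $\pi^{[n]}$ have dimension $n$ by \cite[Theorem~1.1]{Lua22}. So $\cC^{[n]}$ is a local complete intersection of pure dimension $N+n$. For $n\le p+1$ it is a projective bundle over $S^{[n]}$, and hence smooth.

\begin{lem}
\label{lem:lef}
The restriction map $H^\ell(S^{[n]}\times|\beta|)\to H^\ell(\cC^{[n]})$ is an isomorphism for $\ell\le2(N-n)$.
\end{lem}
\begin{proof}
Every fiber of $\cC^{[n]}\to S^{[n]}$ is a linear subspace of $|\beta|$ of dimension at least $N-n$. The cohomology of $|\beta|$ relative to such a subspace vanishes in degrees $\le2(N-n)+1$. Apply proper base change and the Leray spectral sequence over $S^{[n]}$.
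\end{proof}

To restrict from $\cC^{[n]}$ to $\cC^{[n]}_U$ when $n>p+1$, we use the following substitute for smoothness. Given an ample curve $H_0\subset S$, let $\cK_n^\circ$ be the direct image with compact supports, on $|\beta|$, of the constant sheaf on
\[\{(Z,C)\in\cC^{[n]}:Z\cap H_0=\varnothing\}.\]

\begin{lem}
\label{lem:artin}
For every $n$ we have $\cK_n^\circ\in{}^{\mathbf p}D^{\ge N+n}(|\beta|)$.
\end{lem}
\begin{proof}
Let $\varrho:\cC^{[n]}\to S^{(n)}\times|\beta|$ be induced by the Hilbert--Chow morphism to the symmetric product. Since $(S\setminus H_0)^{(n)}$ is affine, it suffices by (c) to show that $R\varrho_*\bQ\in{}^{\mathbf p}D^{\ge N+n}$.

This is a local statement on the target. Let $S_0\subset S$ be an affine open set on which $\cO_S(\beta)$ is trivial, and identify an affine chart of $|\beta|$ with an affine hyperplane $V_0\subset V$. Choose a finite-dimensional space $\Lambda$ of functions on $S_0$ which maps onto $\cO_Z$ for all $Z\in S_0^{[n]}$. Then
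\[X=\{(Z,s,u)\in S_0^{[n]}\times V_0\times\Lambda:(s+u)|_Z=0\}\]
is smooth of dimension $n+N+\dim\Lambda$. The map $\tilde\varrho:X\to S_0^{(n)}\times V_0\times\Lambda$ is proper.

The Hilbert--Chow morphism is semismall \cite{GS93}, so the pairs $(Z,Z')$ with the same cycle form a set of dimension $2n$. For fixed $Z$, $Z'$ and $s$, the function $u$ is subject to at least $n$ independent conditions. Hence the fiber square of $\tilde\varrho$ has dimension at most $\dim X$. So $\tilde\varrho$ is semismall and $R\tilde\varrho_*\bQ[\dim X]$ is perverse. Now restrict to $u=0$, and use (b) and proper base change.
\end{proof}

\begin{prop}
\label{prop:hilb}
Suppose that $\ell\le\min\{2\kappa-1,2(N-n)\}$, and that either $n\le p+1$ or $\ell\le c_0'-2$. Then restriction induces an isomorphism
\[H^\ell(S^{[n]}\times|\beta|)\xrightarrow{\ \sim\ }W_\ell H^\ell(\cC^{[n]}_U).\]
\end{prop}
\begin{proof}
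Let $B$ be \'etale over $|\beta|$, and let $\iota:Y_B\hookrightarrow B$ be the preimage of $Y$. Call a complex $\cK$ of mixed Hodge modules \emph{good on $B$} if $\iota^!\cK$ has cohomology sheaves only in degrees $\ge2\kappa$ and $\bH^{2\kappa}_{Y_B}(B,\cK)$ has weights $\ge2\kappa$. Good complexes are closed under extensions and under the shift $[-1]$. Goodness can be checked on an \'etale cover, since the last group is the space of sections of $\mathcal H^{2\kappa}(\iota^!\cK)$.

If $n\le p+1$, then $\cK_n$ is good on every $B$. Indeed, $\cC_B^{[n]}$ is smooth and the preimage of $Y_B$ has codimension at least $\kappa$. So the local cohomology vanishes below degree $2\kappa$, and in that degree it is spanned by cycle classes.

We claim that $\cK_n$ is good on $\bred$ for every $n$. Given $C\in\bred$, choose an ample curve $H_0$ meeting $C$ transversally at smooth points. Over a suitable \'etale neighborhood $B$ of $C$, the intersection of $H_0$ with the universal curve is a disjoint union of sections in the smooth locus. Stratify $\cC^{[n]}_B$ by the lengths of $Z$ at these sections. A subscheme supported at a smooth point of a curve is determined by its length. We therefore obtain a triangle on $B$,
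\[\cK_n^\circ\longrightarrow\cK_n\longrightarrow\mathcal G_n\xrightarrow{+1},\]
in which $\mathcal G_n$ is an iterated extension of complexes $\cK_m^\circ$ with $m<n$.

For $n\le p+1$, the complex $\cK_n^\circ$ is an extension of $\cK_n$ by $\mathcal G_n[-1]$, so it is good by induction on $n$. For $n\ge p+2$, Lemma~\ref{lem:artin} and (a) show that $\iota^!\cK_n^\circ$ lies in degrees $\ge n+\kappa\ge2\kappa+1$, so $\cK_n^\circ$ is again good. The triangle now shows that every $\cK_n$ is good on $B$, which proves the claim.

Take $B=|\beta|$ if $n\le p+1$, and $B=\bred$ otherwise. In the second case $\ell\le c_0'-2$. By (b), the constant sheaf on $\cC^{[n]}$ lies in ${}^{\mathbf p}D^{\ge N+n}$. By (a), its cohomology with supports over the non-reduced curves vanishes below degree $c_0'$. So in both cases Lemma~\ref{lem:lef} gives
\[H^\ell(S^{[n]}\times|\beta|)\cong H^\ell(\cC^{[n]})\cong H^\ell(\cC^{[n]}_B),\]
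and these groups are pure of weight $\ell$. Since $\cK_n$ is good on $B$ and $\ell\le2\kappa-1$, the map $H^\ell(\cC^{[n]}_B)\to H^\ell(\cC^{[n]}_U)$ is injective and its cokernel has weights $>\ell$.
\end{proof}

\subsection{Proof of the main theorem}
Let $\cP_i[N]$ be the intermediate extension to $U$ of the $i$-th exterior power of the local system $H^1(C)$ on the locus of smooth curves. Since $J$ is smooth, so are all the $\cC_U^{[n]}$, and the support theorems of Maulik--Yun \cite{MY14} and Migliorini--Shende \cite{MS13} apply (see \cite[\S4.1]{SZ}). They give
\begin{equation}
\label{eq:mac}
Rh_*\bQ_J\simeq\bigoplus_{i\ge0}\cP_i[-i],\qquad\cK_n|_U\simeq\bigoplus_{i,a\ge0;\ i+a\le n}\cP_i[-i-2a](-a).
\end{equation}
These isomorphisms hold for Hodge modules. Indeed, Saito's decomposition theorem applies, and a summand with full support is determined by its variation of Hodge structure over the smooth curves.

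We compute in the Grothendieck ring of polarizable rational Hodge structures, with $\bL=[\bQ(-1)]$. This category is semisimple, so equal classes mean isomorphic Hodge structures. Define classes $E^{i,j}$ by
\begin{equation}
\label{eq:E}
\sum_{i,j}E^{i,j}z^{i+j}w^i=\frac{(1-w)(1-\bL z^2w)}{1-\bL z^2}\sum_{n,\ell}[H^\ell(S^{[n]})]z^\ell w^n.
\end{equation}
G\"ottsche's formula, with $z=t$ and $w=q/t$, shows that $E^{i,j}$ has dimension $n_\infty^{i,j}$ (see \cite[Remark~4.6]{SZ}). Put $G^{i,j}=W_{i+j}\bH^j(U,\cP_i)$, which vanishes for $j<0$.

\begin{thm}
\label{thm:pure}
Suppose that $k\le\min\{2p+1,2c_0-1,\frac23N\}$ and $k\le\max\{p+1,c_0'-2\}$. Then $[G^{i,j}]=E^{i,j}$ for $i,j\ge0$ with $i+j\le k$, and $W_kH^k(J)\cong H^k(S^{[k]})$.
\end{thm}
\begin{proof}
Proposition~\ref{prop:hilb} applies to all $n,\ell\le k$. Together with \eqref{eq:mac}, it gives
\begin{equation}
\label{eq:comp}
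\sum_{a\ge0}\bL^a[H^{\ell-2a}(S^{[n]})]=\sum_{i+a\le n}\bL^a[G^{i,\ell-i-2a}]\qquad(n,\ell\le k).
\end{equation}
Equivalently, modulo $(z^{k+1},w^{k+1})$,
\[\frac{\sum[H^\ell(S^{[n]})]z^\ell w^n}{1-\bL z^2}\equiv\frac{\sum[G^{i,j}]z^{i+j}w^i}{(1-w)(1-\bL z^2w)}.\]
Comparison with \eqref{eq:E} proves the first assertion. For $n=k$ the condition $i+a\le n$ in \eqref{eq:comp} is redundant, so the right-hand side is $\sum_a\bL^a[W_{\ell-2a}H^{\ell-2a}(J)]$. Subtracting $\bL$ times the case $\ell=k-2$ from the case $\ell=k$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A singular point of $M^\circ$ is a singular point of $M$. Either its support is non-reduced, or it is covered by Lemma~\ref{lem:ss} or Theorem~\ref{thm:sing}. Using \eqref{eq:cc}, we find
\[\codim(M^\circ_{\mathrm{sing}},M^\circ)\ge\min\{c',\,2c_0-1,\,2p+2\}\ge k.\]
By Corollary~\ref{cor:U}, the complement of $J$ in $M^\circ$ has codimension at least $\min\{c,p+1\}$. So Lemma~\ref{lem:weight} shows that restriction is an isomorphism
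\begin{equation}
\label{eq:res}
\IH^k(M^\circ)\xrightarrow{\ \sim\ }W_kH^k(J).
\end{equation}
Theorem~\ref{thm:pure} applies because $c\le c_0$, and it gives the statement on Hodge structures.

By the decomposition theorem, $Rh_*\IC_{M^\circ}[-g]\simeq\bigoplus_i\mathcal Q_i[-i]$ with $\mathcal Q_i$ pure Hodge modules on $|\beta|$. By \eqref{eq:mac} we have $\mathcal Q_i|_U\cong\cP_i[N]$. The isomorphism \eqref{eq:res} is the direct sum of the restriction maps
\[\Gr_i^P\IH^k(M^\circ)=\bH^{k-i-N}(|\beta|,\mathcal Q_i)\longrightarrow G^{i,k-i},\]
so each of them is an isomorphism. Hence $\Gr_i^P\IH^k(M^\circ)$ has class $E^{i,k-i}$, and in particular dimension $n_\infty^{i,k-i}$.
\end{proof}

\section{Stabilization for multiples of an ample divisor}
\label{sec:stab}

\subsection{Proof of stabilization}
Let $\beta=d\beta_0$ and $e$ be as in Theorem~\ref{thm:stab}. Implied constants depend only on $S$ and $\beta_0$.

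\begin{lem}
\label{lem:asy}
There is an integer $A_0$ such that, for $d\gg0$, the divisor $\beta$ is $(ed-A_0)$-very ample, $c_0\ge ed-A_0$, and $c_0'\ge2ed-A_0$.
\end{lem}
\begin{proof}
Suppose that $p\le ed$ and that $\beta$ is not $p$-very ample. For large $d$, Theorem~\ref{thm:BS} applies to $L=\beta-K_S$, and $L-\frac d2\beta_0$ is nef. The resulting divisor $B$ is nonzero and satisfies $\frac d2\beta_0\cdot B<2ed+2$. So $B$ has bounded degree, and it lies in one of finitely many numerical classes. Therefore $p+1\ge L\cdot B-B^2\ge ed-O(1)$.

For the codimensions, put
\[\phi(t)=\frac{t^2-(K_S\cdot\beta_0)t}{2\beta_0^2},\qquad\tau=d\beta_0^2.\]
The proof of \cite[Proposition~4.11]{SZ} shows that $\dim|B|\le\phi(\beta_0\cdot B)+O(1)$ for every effective divisor $B$. After adding $h^1(\cO_S)$, the same bound holds for the family of all effective divisors of that degree. Also $N=\phi(\tau)+O(1)$. Considering the curves $B_1+B_2$ and $2B_1+B_2$ with $\beta_0\cdot B_1=t$, we obtain
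\begin{align*}
c_0&\ge\min_{e\le t\le\tau-e}\{\phi(\tau)-\phi(t)-\phi(\tau-t)\}-O(1),\\
c_0'&\ge\min_{e\le t\le\tau/2}\{\phi(\tau)-\phi(t)-\phi(\tau-2t)\}-O(1).
\end{align*}
Both functions are concave in $t$. The first equals $ed+O(1)$ at both endpoints. The second equals $2ed+O(1)$ at $t=e$ and $\frac38d^2\beta_0^2+O(d)$ at $t=\tau/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By enlarging $A$ we may assume that $d$ is large. Since $N$ grows quadratically in $d$, Lemma~\ref{lem:asy} lets us choose $A$ so that $k\le2ed-A$ implies
\[k\le\min\left\{2p+1,\ 2c_0-1,\ c_0'-2,\ \tfrac23N\right\},\qquad p=ed-A_0.\]
Then $\dim W_kH^k(J)=b_k^\infty$ by Theorem~\ref{thm:pure}. So (i) follows from parts (i) and (iii) of Lemma~\ref{lem:weight}, and (ii) follows from Theorem~\ref{thm:main}.

If $-K_S$ is nef, then $N=\chi(\cO_S(\beta))-1$ by Kodaira vanishing. By \cite[Proposition~2.2]{SZ}, which builds on \cite{Yua23}, the space $M$ is then irreducible and all fibers of $h$ have dimension $g$. Hence $c=c_0$ and $c'=c_0'$, and (iii) follows from (ii).
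\end{proof}

\subsection{Examples and related questions}
\label{sec:ques}

\begin{example}
\label{ex:plane}
Let $S=\bP^2$ and let $\beta$ have degree $d\ge2$. Then
\[p=d,\qquad c=c_0=d-1,\qquad c'=c_0'=2d-1,\qquad N=d(d+3)/2.\]
So Theorem~\ref{thm:main} applies exactly when $k\le2d-3=2c-1$. For $d\ge5$ and $\chi$ coprime to $d$, Yuan \cite[Theorem~1.1]{Yua22} proved that $b_{2d-2}(M)=b_{2d-2}^\infty-3$. Hence $2c-1$ cannot be replaced by $2c$ in the range $\min\{2p+1,2c-1\}$. In the situation of Theorem~\ref{thm:stab}(i), the formula likewise fails in degree $2c$.
\end{example}

\begin{example}
In \cite[Example~4.9]{SZ}, for each $m\ge2$, the surface $S$ is of general type and its Picard group is generated by an $m$-very ample divisor $\beta$ with $N\ge m^2+2m+2$. All curves in $|\beta|$ are integral. Theorem~\ref{thm:main} extends the range $k\le m/2+1$ obtained there to $k\le2m+1$.
\end{example}

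\begin{example}
Let $S$ be a K3 surface with Picard group $\bZ\beta$ and $\beta^2=4p$. Then $\beta$ is $p$-very ample \cite{Knu01} and $c=\infty$. The space $M$ is deformation equivalent to $S^{[2p+1]}$ (see \cite{Yos01}), so $b_{2p+2}(M)<b^\infty_{2p+2}$ by G\"ottsche's formula. Thus no range depending only on $p$ and the four codimensions can exceed $2p+1$ when all curves are integral. Here $N=2p+1$, so the example does not decide whether $2p+1$ is optimal under condition (2).
\end{example}

Condition (2) cannot simply be omitted: for lines in the plane, $M\cong\bP^2$ while $b_2^\infty=2$. We do not know whether condition (3) is needed.

\begin{question}
Does Theorem~\ref{thm:main} hold without condition (3)? Can condition (2) be weakened to $k<\dim|\beta|$?
\end{question}

\end{document}
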